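\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\hypersetup{hidelinks}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{notation}[definition]{Notation}
\newtheorem{note}[definition]{Note}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cL{\mathcal{L}}
\def\tr{\operatorname{tr}}
\def\ep{\varepsilon}
\def\om{\omega}

\begin{document}

\title{\bf The Ground State Energy of the\\ Periodic Baxter Clock Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baxter's $\Z_N$ clock chain is a non-Hermitian Hamiltonian built from the clock and shift matrices.
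With open ends it is a system of free parafermions, and its ground state energy is known.
Alcaraz and Batchelor observed numerically that for $N\geq 3$ the periodic chain has a different energy per site.
We determine the energy per site of the periodic chain, for all $N\geq 3$ and all couplings $\lambda>0$.
Our formula involves the unique solution of an explicit integral equation.
For every length of the chain, it gives the ground state energy with an error of at most $1+\lambda$.
We find a critical coupling $\lambda_c<1$, and show that the periodic and open energies per site differ if and only if $\lambda_c<\lambda<\lambda_c^{-1}$.
To obtain these results, we show how to remove the corner entries from a product of circular Lax matrices.
\end{abstract}

\section{Introduction}
Our topic is a quantum spin chain known as the Baxter clock chain.
We begin with its history.
The chain was introduced by Baxter \cite{Bax89} in 1989.
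It depends on an integer $N$ and a coupling $\lambda$, and for $N=2$ it is the transverse field Ising chain.
For open ends Baxter found the whole spectrum.
Fendley \cite{Fen} later explained this spectrum in terms of free parafermions; see also \cite{AP,Bax04}.
The free parafermion solution does not extend to the periodic chain when $N\geq 3$.

For a Hermitian chain, one extra bond cannot change the ground state energy per site in the limit of large length.
The Baxter chain is not Hermitian for $N\geq 3$.
In \cite{AB}, Alcaraz and Batchelor gave numerical evidence that the bond which closes the chain does change this limit.
They called the effect anomalous bulk behaviour.
This leaves the problem of proving that the anomaly occurs, and of computing the periodic limit.
Recently Li, Liu, and Batchelor \cite{LLB} described the spectrum of a periodic chain of finite length by polynomial equations, which come from a functional relation at roots of unity.
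As far as we know, the limit has not been determined and the anomaly has not been proved.

In this paper we solve both problems.
We compute the energy per site for all $N\geq 3$ and $\lambda>0$; see Theorem \ref{thm:main}.
We find the exact range of $\lambda$ in which the anomaly occurs, and show that there is a phase transition at the ends of this range; see Theorem \ref{thm:phase}.

Our use of corner entries has a parallel in Lee's work on circular Hessenberg pairs \cite{Lee}; see also \cite{NT}.
Lee writes the split sequence of such a pair as a product term plus a correction $\vartheta_i$.
The algebraic relations constrain $\vartheta_i$ only through a linear recurrence.
At a root of unity this leaves room for a corner entry, so that circular and noncircular matrices satisfy relations of the same form.
The clock and shift matrices give a basic example of a circular Hessenberg pair, and a similar mechanism governs the Lax matrices built from them; see Lemma \ref{lem:RLL}.
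These Lax matrices are due to Bazhanov and Stroganov \cite{BS}.
We use the mechanism in the reverse direction, to remove the corners; see Lemma \ref{lem:local} and Proposition \ref{prop:spec}.
This step and the measure in Proposition \ref{prop:sigma} are the main new ingredients.

We also use some known techniques.
The exchange of rows and columns is the quantum transfer matrix method \cite{Suz}, and Lemma \ref{lem:pos} is a form of reflection positivity \cite{FILS}.
Lemmas \ref{lem:fact} and \ref{lem:wr} are known in other normalizations \cite{Kor,MLP}; we include proofs.
Lemma \ref{lem:conv} is in the spirit of \cite{MTV}.
Our integral equation is of the type introduced by Yang and Yang \cite{YY}.

Here is the plan of the paper.
In Section \ref{sec:chain}, we define the chain and state our results.
In Section \ref{sec:lax}, we discuss circular Lax matrices.
In Section \ref{sec:col}, we discuss their column transfer matrices.
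In Section \ref{sec:remove}, we remove the corners.
In Section \ref{sec:sigma}, we construct a measure that is used to bound the eigenvalues.
In Sections \ref{sec:pf1} and \ref{sec:pf2}, we prove the two theorems.
An appendix lists some integrals.

\section{The periodic clock chain}\label{sec:chain}
In this section, we define the chain and state our main results.
We fix an integer $N\geq 3$ and write
\[
\gamma=\pi/N,\qquad q=e^{\mathrm{i}\gamma},\qquad \om=q^2 .
\]
Let $W$ denote a complex vector space with basis $\{w_k\}_{k=0}^{N-1}$.
Define the \emph{clock} $X$ and the \emph{shift} $Y$ by $Xw_k=\om^kw_k$ and $Yw_k=w_{k+1}$, where $w_N=w_0$.
There is a second basis for $W$, in which $Y$ is diagonal and $X$ is a cyclic permutation matrix.
Thus each of $X,Y$ is circular Hessenberg on an eigenbasis of the other.
We will need both bases.

\begin{definition}
For an integer $L\geq 2$ and a real number $\lambda>0$, the \emph{periodic Baxter clock chain} is the operator
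\[
H=-\sum_{l=1}^{L}X_l-\lambda\sum_{l=1}^{L}Y_lY_{l+1}^{-1}
\]
on $W^{\otimes L}$.
Here a subscript indicates the tensor factor, and $Y_{L+1}=Y_1$.
By the \emph{ground state energy} $E_L$ we mean the least real part of an eigenvalue of $H$.
\end{definition}

\begin{notation}
Let $\nu$ denote the distribution of
\[
\ep=\big(1+\lambda^N+2\lambda^{N/2}\cos k\big)^{1/N},
\]
where $k$ is uniformly distributed on $[0,\pi]$.
Define $e_0(\lambda)=\int\ep\,d\nu$.
For $s\in\R$ define
\[
K(s)=\frac{1}{2\pi}\,\frac{\sin 2\gamma}{\cosh s-\cos 2\gamma},
\qquad\qquad
h(s)=\log\lambda-\int\log|e^s-q\ep|^2\,d\nu .
\]
Observe that $K>0$, and that $\int K=1-2/N$ by \eqref{A:K}.
We denote convolution on $\R$ by $*$.
\end{notation}

The \emph{open} chain is obtained by deleting the term $Y_LY_1^{-1}$.
Its ground state energy per site tends to $-e_0(\lambda)$ \cite{Bax89}.
For the periodic chain we need a correction term.

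\begin{lemma}\label{lem:eta}
There exists a unique bounded continuous function $\eta$ on $\R$ such that
\begin{equation}\label{eq:eta}
\eta=\max\{0,\;h+K*\eta\}.
\end{equation}
It vanishes for large $s$, and it has compact support if $\lambda\neq1$.
Moreover,
\begin{equation}\label{eq:e}
e(\lambda):=e_0(\lambda)+\frac{\sin\gamma}{\pi}\int_{\R}\eta(s)e^s\,ds
\end{equation}
is a continuous function of $\lambda$.
\end{lemma}
\begin{proof}
We have $|e^s-q\ep|\geq\ep\sin\gamma$, so $h$ is bounded above by \eqref{A:pot}.
Therefore the right-hand side of \eqref{eq:eta} defines a contraction on the bounded continuous functions.
This gives the existence and uniqueness.
Since $h(s)\to-\infty$ as $s\to\infty$, the function $\eta$ vanishes for large $s$, locally uniformly in $\lambda$.
As $s\to-\infty$ we have $h(s)\to-|\log\lambda|$.
So $\eta_-=\limsup_{s\to-\infty}\eta(s)$ satisfies $0\leq\eta_-\leq(1-2/N)\eta_-$, and hence $\eta_-=0$.
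If $\lambda\ne1$, it follows that $h+K*\eta$ is negative near $-\infty$.

The function $\log\ep$ of $k$ depends continuously on $\lambda$ in $L^1[0,\pi]$.
By \eqref{A:der}, a small change in $\lambda$ causes a uniformly small change in $h$, and hence in $\eta$.
The last assertion follows.
\end{proof}

The following are our two main results.

\begin{theorem}\label{thm:main}
For $N\geq3$, $\lambda>0$, and $L\geq2$,
\[
L\,e(\lambda)\;\leq\;-E_L\;\leq\;(L-1)\,e(\lambda)+1+\lambda .
\]
In particular, $\lim_{L\to\infty}E_L/L=-e(\lambda)$.
\end{theorem}

\begin{theorem}\label{thm:phase}
There exists a unique $\lambda_c\in(0,1]$ for which $\sup_s h(s)=0$.
Moreover, the following {\rm(i)--(iv)} hold.
\begin{enumerate}[\normalfont(i)]
\item $\sin^2\gamma\leq\lambda_c<(\sin\gamma)^{2/N}$.
\item $e(\lambda)=\lambda e(\lambda^{-1})$ and $e_0(\lambda)=\lambda e_0(\lambda^{-1})$.
\item $e(\lambda)>e_0(\lambda)$ if $\lambda_c<\lambda<\lambda_c^{-1}$, and $e(\lambda)=e_0(\lambda)$ otherwise.
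\item There exists $C>0$ such that $e(\lambda)-e_0(\lambda)\geq C(\lambda-\lambda_c)^{3/2}$ for $\lambda$ slightly larger than $\lambda_c$.
Hence $e$ is not twice differentiable at $\lambda_c^{\pm1}$.
\end{enumerate}
\end{theorem}

\noindent
By (iii), the anomaly occurs at the self-dual point $\lambda=1$ for every $N\geq 3$.

\section{Circular Lax matrices}\label{sec:lax}
In this section, we place $H$ in a family of operators.
We then show that certain traces depend on only a small part of the parameters.

\begin{definition}\label{def:lax}
For $x,y,z,b,c\in\C$ define
\begin{equation}\label{eq:mu}
\mu_k=(1-\om^k)(xz\om^{k-1}-y)+\vartheta_k,\qquad\qquad\vartheta_k=bc\,\om^k .
\end{equation}
Define operators on $W$ by $A(u)=1-xuX$, $D(u)=zX-yu$, and
\begin{align*}
B(u)w_{k-1}&=w_k, & C(u)w_k&=u\mu_kw_{k-1}\qquad(1\leq k\leq N-1),\\
B(u)w_{N-1}&=bw_0, & C(u)w_0&=ucw_{N-1}.
\end{align*}
We call $\cL(u)=\left(\begin{smallmatrix}A(u)&B(u)\\C(u)&D(u)\end{smallmatrix}\right)$ the \emph{circular Lax matrix} with parameters $(x,y,z,b,c)$.
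Its rows and columns are indexed by $0,1$.
We call $b,c$ the \emph{corners}, and we call $\cL$ \emph{cornerless} whenever $b=c=0$.
We attach to $\cL$ the data
\[
\Delta(u)=(1-xu)(z-y\om u)-\om bcu,\qquad
G(\zeta)=\begin{pmatrix}1-x^N\zeta&b\\(-1)^{N-1}c\mu_1\cdots\mu_{N-1}\zeta&z^N-y^N\zeta\end{pmatrix}.
\]
\end{definition}

By a \emph{product of length $n$} we mean a matrix product $\cL=\cL_1\cdots\cL_n$ of circular Lax matrices, where the entries of $\cL_l$ act on factor $l$ of $W^{\otimes n}$.
We again denote the entries of $\cL$ by $A,B,C,D$.
For such a product define
\[
\mathbf X=X^{\otimes n},\qquad\Delta=\Delta_1\cdots\Delta_n,\qquad\Gamma=\tr(G_1\cdots G_n),\qquad T_r(u)=A(u)+\om^rD(u)\quad(r\in\Z_N).
\]

\begin{example}\label{ex:bax}
The parameters $(1,\lambda,0,1,-\lambda)$ give $\mu_k=-\lambda$ and
\[
\cL(u)=\begin{pmatrix}1-uX&Y\\-\lambda uY^{-1}&-\lambda u\end{pmatrix},\qquad
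\Delta(u)=\om\lambda u^2,\qquad
G(\zeta)=\begin{pmatrix}1-\zeta&1\\-\lambda^N\zeta&-\lambda^N\zeta\end{pmatrix}.
\]
We call this $\cL$ the \emph{Baxter matrix}.
For the product of $L$ Baxter matrices, $T_0(u)=1+uH+O(u^2)$.
\end{example}

\begin{lemma}\label{lem:RLL}
For any product of circular Lax matrices we have $[A(u),A(v)]=[B(u),B(v)]=0$ and
\begin{align}
(u-\om v)B(u)A(v)&=(u-v)A(v)B(u)+(1-\om)vB(v)A(u),\label{eq:BA}\\
(u-\om v)C(v)A(u)&=\om(u-v)A(u)C(v)+(1-\om)vC(u)A(v),\label{eq:CA}\\
\Delta(u)\mathbf X&=D(u)A(\om u)-C(u)B(\om u).\label{eq:qdet}
\end{align}
Moreover, for fixed $r$ the operators $T_r(u)$ $(u\in\C)$ and $\mathbf X$ mutually commute.
\end{lemma}
\begin{proof}
Let $\cL(u)\otimes\cL(v)$ denote the matrix with $(ii',jj')$-entry $\cL_{ij}(u)\cL_{i'j'}(v)$.
We claim that
\begin{equation}\label{eq:RLL}
\check R\,\big(\cL(u)\otimes\cL(v)\big)=\big(\cL(v)\otimes\cL(u)\big)\,\check R,
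\quad
\check R=\begin{pmatrix}u-\om v&0&0&0\\0&(1-\om)u&u-v&0\\0&\om(u-v)&(1-\om)v&0\\0&0&0&u-\om v\end{pmatrix}.
\end{equation}
This relation is inherited by products, so consider a single factor.
The $(01,01)$-entry and the $(10,10)$-entry both reduce to
\[
\mu_{k+1}-\om\mu_k=(1-\om)(xz\om^{2k}-y)\qquad(0\leq k\leq N-1),
\]
where $\mu_0=\mu_N=bc$.
The product term in \eqref{eq:mu} satisfies this recurrence, and $\vartheta_k$ satisfies the homogeneous recurrence.
The other entries follow from $XB=\om BX$ and $CX=\om XC$.
The claim is proved.

The relations $[A(u),A(v)]=[B(u),B(v)]=0$, \eqref{eq:BA}, \eqref{eq:CA} are entries of \eqref{eq:RLL}.
For $u=\om v$ the image of $\check R$ is spanned by $(0,1,-1,0)^t$.
So $\cL(v)\otimes\cL(\om v)$ multiplies this vector by an operator, namely $D(v)A(\om v)-C(v)B(\om v)$.
This operator is therefore multiplicative over the factors, and for one factor it equals $\Delta(v)X$.
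This gives \eqref{eq:qdet}.
The matrix $\check R$ is generically invertible and commutes with $\mathrm{diag}(1,\om^r)^{\otimes2}$.
Taking a trace in \eqref{eq:RLL}, we get $[T_r(u),T_r(v)]=0$.
Finally, each term of $A$ or $D$ contains equally many factors of types $B$ and $C$, so it commutes with $\mathbf X$.
\end{proof}

Next we recall the functional relation of the $\tau_2$ model \cite{BS,Tar}.
For arbitrary inhomogeneous parameters it is proved in \cite{Bax04,GIPS}.

\begin{lemma}[cf. \cite{Bax04,GIPS}]\label{lem:func}
For any product of circular Lax matrices,
\[
\tr\prod_{k=0}^{N-1}\begin{pmatrix}T_r(\om^ku)&-\om^r\Delta(\om^ku)\mathbf X\\1&0\end{pmatrix}=\Gamma(u^N).
\]
Here $k$ increases from left to right, and $\tr$ means the sum of the two diagonal entries.
\end{lemma}

\begin{note}
In the references, Lemma \ref{lem:func} appears as the fusion recurrence together with the truncation identity.
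For generic parameters, our Lax matrices agree with theirs up to diagonal changes of basis in $W$ and $\C^2$.
The identity is polynomial in the parameters, so it holds for all of them.
The factor $\om^r$ is absorbed by multiplying the second row of $\cL_1$ by $\om^r$.
\end{note}

Call a product \emph{admissible} whenever some factor has $z=0$ and some factor has $y=0$.

\begin{lemma}\label{lem:local}
Fix positive integers $n,M,p$.
For an admissible product of length $n$, the polynomial $\sum_{r\in\Z_N}\tr T_r(u)^M$ modulo $u^{p+1}$ is determined by $\Delta(u)$ and $\Gamma(u^N)$ modulo $u^{p+1}$.
\end{lemma}
\begin{proof}
Consider polynomials $t(u)=1+\sum_{i=1}^nt_iu^i$ and $\delta(u)=\sum_{i=1}^{2n-1}\delta_iu^i$ with indeterminate coefficients.
Give $t_i$ and $\delta_i$ the weight $i$.
Since the trace is cyclic,
\[
\tr\prod_{k=0}^{N-1}\begin{pmatrix}t(\om^ku)&-\delta(\om^ku)\\1&0\end{pmatrix}=1+\sum_{i=1}^nf_iu^{Ni},
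\]
where $f_i$ is homogeneous of weight $Ni$.
If all $f_i$ and $\delta_i$ vanish then $\prod_kt(\om^ku)=1$, so $t=1$.
Thus the $f_i$ and $\delta_i$ form a homogeneous system of parameters.
So $\C[t_i,\delta_i]$ is a free graded module over $\C[f_i,\delta_i]$, of rank $\prod_{i=1}^n(Ni/i)=N^n$.
Let $\Phi(u)$ denote the trace of multiplication by $t(u)^M$ on this module.
The coefficient of $u^j$ in $\Phi$ has weight $j$.
Hence it involves only those $f_i,\delta_i$ of weight at most $j$.

Now take an admissible product, and fix $a\in\Z_N$.
For each $j\in\Z_N$, list the joint eigenvalues of $T_{a-j}(u)$ on the eigenspace $\mathbf X=\om^j$.
In all we get $N^n$ polynomials $t(u)$.
Admissibility gives $t(0)=1$, $\Delta(0)=0$, and $\deg\Delta<2n$.
By Lemma \ref{lem:func}, each $t$ lies in the fiber over the point
\begin{equation}\label{eq:point}
\delta=\om^a\Delta,\qquad\qquad 1+\textstyle\sum_if_i\zeta^i=\Gamma(\zeta).
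\end{equation}
If the $N^n$ polynomials are distinct then they exhaust the fiber, and $\sum_tt(u)^M$ is the value of $\Phi(u)$ at \eqref{eq:point}.

They are distinct when all factors have $y=z=b=c=0$ and the $x_l$ are generic, because then $T_r(u)=\prod_l(1-x_luX_l)$.
The admissible parameters form a union of linear spaces, and each of these spaces contains such a point.
So the equality holds on a dense set, and hence always.
Sum it over $a$ to get the result.
\end{proof}

\section{The column transfer matrices}\label{sec:col}
In this section, we read the above traces in the other direction.
Fix an integer $M\geq1$ and let $U=(\C^2)^{\otimes M}$, with its basis indexed by $\{0,1\}^M$.
Let $U_m$ denote the span of the basis vectors with $m$ ones.
Let $U^0$ denote the sum of the $U_m$ with $N\mid m$.

\begin{definition}
Let $\cL$ denote a circular Lax matrix, let $\xi\in\C^M$, and let $\kappa\in\C$.
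The \emph{column transfer matrix} of $\cL$ is the operator on $U$ with $(i,j)$-entry
\[
\tr\Big(\mathrm{diag}(1,\kappa,\ldots,\kappa^{N-1})\,\cL_{i_1j_1}(\xi_1)\cdots\cL_{i_Mj_M}(\xi_M)\Big).
\]
We say that it is taken \emph{at $u$} whenever $\kappa=1$ and $\xi=(u,\ldots,u)$.
\end{definition}

The same definition applies to a product, using a tensor power of the diagonal matrix.
The result is the product $S_1\cdots S_n$ of the column transfer matrices of the factors.
Each $S_l$ preserves $m$ modulo $N$, and it preserves $m$ if the factor is cornerless.
Taking the $S_l$ at $u$, we have
\begin{equation}\label{eq:rowcol}
\tr T_0(u)^M=\tr_U(S_1\cdots S_n),\qquad\qquad
\sum_{r\in\Z_N}\tr T_r(u)^M=N\tr_{U^0}(S_1\cdots S_n).
\end{equation}
Let $S(u)$ denote the column transfer matrix at $u$ of the Baxter matrix.

\begin{lemma}\label{lem:pos}
For $\tau>0$, the eigenvalues of $S(-\tau)$ are real and nonnegative.
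\end{lemma}
\begin{proof}
Put $\alpha=\sqrt{\tau\lambda}$.
A diagonal change of basis in $\C^2$ turns $\cL(-\tau)$ into $\left(\begin{smallmatrix}1+\tau X&\alpha Y\\\alpha Y^{-1}&\alpha^2\end{smallmatrix}\right)$.
Use the second basis for $W$, and regard this operator as an $N$ by $N$ array of $2$ by $2$ matrices.
Each of these is zero, or $\mathrm{diag}(\tau,0)$, or of the form $\left(\begin{smallmatrix}1&\alpha\om^k\\\alpha\om^{-k}&\alpha^2\end{smallmatrix}\right)$.
So $S(-\tau)$ is similar to a sum of tensor products of positive semidefinite matrices.
\end{proof}

For the rest of this section, fix $m$ with $N\mid m$ and $0\leq m\leq M$.
Let $S^\circ(x,y)$ denote the restriction to $U_m$ of the column transfer matrix for the parameters $(x,y,1,0,0)$.
It is a polynomial of degree at most $M-m$ in $x$ and at most $m$ in $y$.
For the parameters $(x,y,z,0,0)$ we get $z^mS^\circ(x,y/z)$.
Observe that $S^\circ(0,0)=\sum_{k=0}^{N-1}\kappa^k$.
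Write $\varphi(x)=\prod_{i=1}^M(1-x\xi_i)$.

\begin{lemma}\label{lem:fact}
The operators $S^\circ(x,y)$ mutually commute.
Each joint eigenvalue has the form $P(x)Q(y)$, where $P,Q$ are polynomials of degree at most $M-m$ and $m$, respectively.
\end{lemma}
\begin{proof}
It suffices to show that $S^\circ(x_1,y_1)S^\circ(x_2,y_2)$ is symmetric in $x_1,x_2$ and also in $y_1,y_2$.
We may assume that these four numbers are nonzero and have distinct $N$th powers.
Consider the product of the two Lax matrices, and give $w_i\otimes w_j$ the degree $i+j$.
The operator $A(u)$ preserves the degree.
It is triangular, with the distinct eigenvalues $(1-x_1\om^iu)(1-x_2\om^ju)$ for $0\leq i,j\leq N-1$.
Let $W_{ij}$ denote the corresponding eigenline, which has degree $i+j$.

Put $\alpha_i=\om^{-i}/x_1$ and $\beta_j=\om^{-j}/x_2$.
By \eqref{eq:BA} and \eqref{eq:CA},
\[
B(\alpha_i)W_{ij}\subseteq W_{i+1,j},\qquad\qquad C(\alpha_i)W_{ij}\subseteq W_{i-1,j}.
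\]
Comparing degrees, we see that $W_{Nj}$ and $W_{-1,j}$ are to be read as zero.
Similar statements hold for $\beta_j$.
Define
\[
v_{ij}=B(\alpha_0)\cdots B(\alpha_{i-1})\,B(\beta_0)\cdots B(\beta_{j-1})\,(w_0\otimes w_0)\in W_{ij}.
\]
By \eqref{eq:qdet} we have $C(\alpha_{i+1})v_{i+1,j}=-\om^{i+j}\Delta(\alpha_{i+1})v_{ij}$, and similarly in $j$.
Here $\Delta(u)=\prod_{l=1}^2(1-x_lu)(1-y_l\om u)$, which does not vanish at $\alpha_i,\beta_i$ for $1\leq i\leq N-1$.
So the $v_{ij}$ are nonzero, and they form a basis.

The polynomials $B(u)$ and $C(u)/u$ have degree at most one, and we know their action on $v_{ij}$ at $u=\alpha_i,\beta_j$.
This determines their matrices.
Then \eqref{eq:qdet} determines the matrix of $D(u)$.
All these matrices are unchanged if we swap $y_1,y_2$, or if we swap $x_1,x_2$ together with $i,j$.
Both swaps preserve the degree, so they preserve the column transfer matrix.
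\end{proof}

\begin{lemma}\label{lem:wr}
Each joint eigenvalue $P(x)Q(y)$ satisfies
\begin{equation}\label{eq:wr}
P(x)Q(x)-\kappa P(\om x)Q(x/\om)=(1-\kappa^N)\varphi(x).
\end{equation}
\end{lemma}
\begin{proof}
For the pair $(\om x,x/\om)$ we have $\mu_{N-1}=0$.
So the Lax matrix is block triangular on $W$, with blocks $\{w_k\}_{k\leq N-2}$ and $\{w_{N-1}\}$.
This gives $S^\circ(\om x,x/\om)=S'+\kappa^{N-1}\varphi(x)$, where $S'$ comes from the first block.
For the pair $(x,x)$ we have $\mu_1=0$, and the blocks are $\{w_0\}$ and $\{w_k\}_{k\geq1}$.
The second block is the earlier first block, with $k$ shifted by one and with $C,D$ multiplied by $\om$.
Since $\om^m=1$,
\begin{equation}\label{eq:block}
S^\circ(x,x)=\varphi(x)+\kappa S'.
\end{equation}
Now eliminate $S'$.
\end{proof}

\begin{lemma}\label{lem:conv}
Assume that $\kappa^N\neq1$ and $\xi=(u,\ldots,u)$.
Let $P,Q$ denote polynomials of degree at most $M-m$ and $m$ that satisfy \eqref{eq:wr}.
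Then $P(x)Q(y)$ is a joint eigenvalue of $S^\circ(x,y)$.
\end{lemma}
\begin{proof}
The pairs $P,Q$ with these degree bounds and with $P(0)=\sum_k\kappa^k$, $Q(0)=1$ form an affine space $\mathcal A$ of dimension $M$.
Let $\Sigma\subseteq\C^M\times\mathcal A$ consist of the triples $(\xi,P,Q)$ such that $P(x)Q(y)$ is a joint eigenvalue for $\xi$.
The set $\Sigma$ is Zariski closed.
It projects onto $\C^M$ by Lemma \ref{lem:fact}, so $\dim\Sigma\geq M$.
By \eqref{eq:wr}, on $\Sigma$ the elementary symmetric functions of $\xi$ are polynomial functions of $P,Q$.
So the projection $\Sigma\to\mathcal A$ is finite.
Its image is closed and has dimension $M$, and therefore equals $\mathcal A$.
Thus the given pair occurs for some $\xi$, and \eqref{eq:wr} forces $\xi=(u,\ldots,u)$.
\end{proof}

\begin{lemma}\label{lem:norm}
Take $S^\circ$ at $-\tau$, where $\tau>0$.
Then $\|S^\circ(\ep/q,\ep/q)\|\leq N|1+q\tau\ep|^M$ for $\ep>0$.
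\end{lemma}
\begin{proof}
Put $t=\tau\ep$ and $\varrho=|1+qt|$.
We use \eqref{eq:block} with $x=\ep/q$, so that $|\varphi(x)|=\varrho^M$.
View the block $\{w_k\}_{k\geq1}$ of the Lax matrix as an operator on $\C^2\otimes\C^{N-1}$.
It is the direct sum of two scalars of modulus $\varrho$ and the matrices
\[
\begin{pmatrix}1+tq^{2k-1}&1\\-\tau\mu_k&q^{2k-2}+t/q\end{pmatrix}\qquad(2\leq k\leq N-1).
\]
Here $-\tau\mu_k=(t/q)(1-\om^k)(1-\om^{k-1})$, which has modulus $2t\cos\gamma-2t\cos(2k-1)\gamma$.
The determinant is $\om^{k-1}(1+qt)(1+t/q)$, which has modulus $\varrho^2$.
Rescale the $w_k$ so that the two off-diagonal entries have equal moduli.
Then the squared moduli of the four entries add up to $2\varrho^2$.
So both singular values equal $\varrho$.
Thus $S'$ is a partial trace over $\C^{N-1}$ of $\varrho^M$ times a unitary operator, and $\|S'\|\leq(N-1)\varrho^M$.
\end{proof}

\section{Removing the corners}\label{sec:remove}
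In this section, we express the eigenvalues of $S(u)$ in terms of the cornerless family.
Take $S^\circ$ at $u$.
Each joint eigenvalue $\theta$ on $U_m\subseteq U^0$ can be written as
\begin{equation}\label{eq:theta}
\theta(x,y)=N\prod_{i=1}^{M-m}(1-xp_i)\prod_{j=1}^m(1-\om yr_j).
\end{equation}
The operator $S^\circ$ depends on $u,x,y$ only through $ux,uy$.
So as $u$ varies, the $p_i$ and $r_j$ are proportional to $u$.
For $p\in\C$ define $\ell(p)=\int\log|1-\ep p|\,d\nu$.

\begin{proposition}\label{prop:spec}
The moduli of the eigenvalues of $S(u)$ on $U^0$ are the numbers
\begin{equation}\label{eq:Lam}
\Lambda_\theta=N\prod_{i=1}^{M-m}e^{\ell(p_i)}\prod_{j=1}^m\lambda|r_j|^2e^{-\ell(r_j)},
\end{equation}
where $\theta$ runs over the joint eigenvalues \eqref{eq:theta} on $U^0$, with multiplicity.
\end{proposition}
\begin{proof}
Define power series $a,d$ by
\[
a(u)=\exp\int\log(1-\ep u)\,d\nu,\qquad\qquad a(u)\,d(\om u)=\om\lambda u^2 .
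\]
Put $\bar a=\prod_{k=0}^{N-1}a(\om^ku)$ and $\bar d=\prod_{k=0}^{N-1}d(\om^ku)$.
Then $\bar a\bar d=\lambda^Nu^{2N}$.
By \eqref{A:root}, $\bar a$ and $\bar d$ are the eigenvalues of the matrix $G(u^N)$ in Example \ref{ex:bax}.

Fix positive integers $L,p$ and an integer $n>\max\{L,p\}$.
We compare two admissible products of length $n$.
The first consists of $L$ Baxter matrices and $n-L$ factors with parameters $(0,0,1,0,0)$.
Each of the latter has $\Delta=1$ and $G=I$, and its column transfer matrix acts on $U^0$ as $N$.
So for the first product
\[
\Delta=(\om\lambda u^2)^L,\qquad\Gamma(u^N)=\bar a^L+\bar d^L,\qquad
\tr_{U^0}(S_1\cdots S_n)=N^{n-L}\tr_{U^0}S(u)^L .
\]
The second product consists of cornerless factors.
We choose them so that $\prod_l(1-x_lu)$ and $\prod_l(z_l-y_lu)$ are the Taylor polynomials of order $p$ of $a^L$ and $d^L$.
Since $d(0)=0$ and $n>p$, this product is admissible.
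Its matrices $G_l$ are diagonal, and its $\Delta(u)$ and $\Gamma(u^N)$ agree modulo $u^{p+1}$ with those of the first product.
By \eqref{eq:theta}, for the second product
\[
\tr_{U^0}(S_1\cdots S_n)\equiv N^n\sum_\theta\prod_ia(p_i)^L\prod_jd(\om r_j)^L\pmod{u^{p+1}} .
\]
Apply Lemma \ref{lem:local} and \eqref{eq:rowcol}.
Since $p$ is arbitrary,
\[
\tr_{U^0}S(u)^L=\sum_\theta\Big(N\prod_ia(p_i)\prod_jd(\om r_j)\Big)^L
\]
near $u=0$, for all $L\geq1$.

The functions in parentheses are holomorphic in $u$ outside finitely many radial half-lines that do not contain $0$.
On this connected dense set they are the eigenvalues of $S(u)$ on $U^0$, and their moduli are \eqref{eq:Lam}.
The function $\ell$ is continuous by \eqref{A:pot}, so the assertion extends to all $u$.
\end{proof}

\section{The measure $\sigma$}\label{sec:sigma}
In this section we assume that $\lambda\neq1$.
We use $\eta$ to construct a measure, against which we will integrate the bound of Lemma \ref{lem:norm}.

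\begin{proposition}\label{prop:sigma}
There exists a probability measure $\sigma$ on $(0,\infty)$ such that {\rm(i)--(iii)} hold below.
\begin{enumerate}[\normalfont(i)]
\item The potential $V(y)=\int\log|y-\ep|\,d\sigma(\ep)$ is finite, and $V(y)+V(\om y)\geq\log\lambda$ for $y\in\C$.
\item $\int\log|\zeta-\ep^N|\,d\sigma\geq\int\log|\zeta+\ep^N|\,d\nu$ for $\zeta\in\C$.
\item $\cos\gamma\int\ep\,d\sigma=e(\lambda)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We construct $V$ first.
Define
\[
g(s)=\int\log(e^{Ns}+\ep^N)\,d\nu-\tfrac N2\log\lambda,\qquad\qquad\Xi=g+\eta .
\]
By \eqref{A:id} we have $K*g-g=h$.
So \eqref{eq:eta} gives
\begin{equation}\label{eq:compl}
\Xi-K*\Xi\geq0,\qquad\text{with equality wherever }\eta>0 .
\end{equation}
For $0\leq\phi\leq2\pi$, let $k_\phi$ denote the even signed measure on $\R$ with Fourier transform
\[
\hat k_\phi(t)=\frac{\cosh((\pi-\phi)t)\,\tanh(\gamma t)}{\sinh(\pi t)} .
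\]
It has total mass $1/N$.
The measure $k_0=k_{2\pi}$ is the unit mass at $0$ plus an exponentially decreasing function.
The quotient $\hat k_\phi/\hat k_0$ is the Poisson multiplier for the strip $0<\phi<2\pi$, with equal values on the two sides.
Define
\[
V(e^{s+\mathrm{i}\phi})=\tfrac12\log\lambda+(k_\phi*\Xi)(s).
\]
The function $\Xi$ has a finite limit at $-\infty$, and $\Xi(s)=Ns-\frac N2\log\lambda+o(1)$ at $+\infty$.
So $V$ extends continuously to $\C$, is harmonic off $[0,\infty)$, and satisfies $V(\bar y)=V(y)$ and $V(y)=\log|y|+o(1)$ at infinity.
By \eqref{A:sum}, for $y=e^s$ we have
\begin{align*}
\Psi_1(y)&:=V(y)+V(\om y)-\log\lambda=(\Xi-K*\Xi)(s),\\
\Psi_2(y)&:=\sum_{k=0}^{N-1}V(\om^ky)-\int\log|y^N+\ep^N|\,d\nu=\eta(s).
\end{align*}

Regard $\Psi_1,\Psi_2$ as continuous functions on $\C$.
The function $\Psi_1$ is harmonic off the rays $\arg y=0$ and $\arg y=-2\gamma$, and it tends to $+\infty$.
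It is nonnegative on both rays, by \eqref{eq:compl} and the symmetry of $V$.
The function $\Psi_2$ is superharmonic off the rays $\arg y\in2\gamma\Z$, is nonnegative on them, and tends to $0$.
By the minimum principle, $\Psi_1\geq0$ and $\Psi_2\geq0$ on $\C$.

Next we show that $V$ is subharmonic.
Let $y_0>0$.
By \eqref{eq:compl}, one of $\Psi_1,\Psi_2$ vanishes at $y_0$, and so has a minimum there.
Near $y_0$, that function differs from $V$ by a harmonic function.
So $V$ satisfies the local submean inequality at $y_0$.
The point $0$ is removable, since $V$ is continuous.
Let $\sigma$ denote the Riesz measure of $V$.
Since $V(0)$ is finite and $V(y)=\log|y|+o(1)$, it is a probability measure on $(0,\infty)$ with potential $V$.
Now (i) and (ii) are the inequalities $\Psi_1\geq0$ and $\Psi_2\geq0$.

It remains to prove (iii).
Put $\Xi_1(s)=\eta(s)+\int\log(1+\ep^Ne^{-Ns})\,d\nu$.
Then
\[
\int e^s\log(1+\ep e^{-s})\,d\sigma=e^s\big(V(-e^s)-s\big)=e^s(k_\pi*\Xi_1)(s).
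\]
Since $N\geq3$, the poles of $\hat k_\pi$ nearest to the real axis are the simple poles $\pm\mathrm{i}$.
Shifting the contour, we find that $e^sk_\pi(s)$ is bounded and tends to $\pi^{-1}\tan\gamma$ as $s\to\infty$.
Let $s\to\infty$, using monotone convergence on the left and dominated convergence on the right.
We get $\int\ep\,d\sigma=\pi^{-1}\tan\gamma\int\Xi_1(s)e^s\,ds$.
By \eqref{A:int} and \eqref{eq:e}, this equals $e(\lambda)/\cos\gamma$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:pf1}
In this section, we bound the largest eigenvalue of $S(-\tau)$ on $U^0$ from both sides.
We denote this eigenvalue by $\Lambda(\tau,M)$.
We then deduce Theorem \ref{thm:main}.

\begin{proposition}\label{prop:upper}
For $\lambda\neq1$ and $\tau>0$,
\[
\log\Lambda(\tau,M)\leq\log N+M\int\log|1+q\tau\ep|\,d\sigma .
\]
\end{proposition}
\begin{proof}
Consider a joint eigenvalue \eqref{eq:theta} at $u=-\tau$.
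Put $v(p)=\int\log|1-\ep p|\,d\sigma$.
By Lemma \ref{lem:norm},
\[
\sum_iv(p_i/q)+\sum_jv(qr_j)\leq M\int\log|1+q\tau\ep|\,d\sigma .
\]
So by Proposition \ref{prop:spec}, it suffices to show that
\begin{equation}\label{eq:goal}
\sum_i\ell(p_i)+\sum_j\big(\log(\lambda|r_j|^2)-\ell(r_j)\big)\leq\sum_iv(p_i/q)+\sum_jv(qr_j).
\end{equation}
We may assume that no $r_j$ is zero, and we may discard the $p_i$ that are zero.
By \eqref{eq:wr} with $\kappa=1$, the function $\prod_i(1-xp_i)/\prod_j(1-xr_j)$ is invariant under $x\mapsto\om x$.
So the numbers $p_i,r_j$ can be divided into groups of the following three kinds.
We prove \eqref{eq:goal} for each group.

\smallskip\noindent
\textbf{Case} (i): a pair $p_i=r_j=r$.

\noindent
The left-hand side is $\log\lambda+2\log|r|$.
The right-hand side is $V(q/r)+V(q^{-1}/r)+2\log|r|$.
Apply Proposition \ref{prop:sigma}(i).

\smallskip\noindent
\textbf{Case} (ii): an orbit $\{\om^kp\}_{k=0}^{N-1}$ among the $p_i$.

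\noindent
The left-hand side is $\int\log|1-\ep^Np^N|\,d\nu$.
Since $q^N=-1$, the right-hand side is $\int\log|1+\ep^Np^N|\,d\sigma$.
Apply Proposition \ref{prop:sigma}(ii) with $\zeta=-p^{-N}$.

\smallskip\noindent
\textbf{Case} (iii): an orbit $\{\om^kr\}_{k=0}^{N-1}$ among the $r_j$.

\noindent
The left-hand side is $N\log(\lambda|r|^2)-J$, where $J=\int\log|1-\ep^Nr^N|\,d\nu$.
By \eqref{A:pot} we have $2J\geq N\log(\lambda|r|^2)$.
So the left-hand side is at most $J$, and we finish as in Case (ii).
\end{proof}

\begin{proposition}\label{prop:lower}
For $\lambda\neq1$,
\[
\liminf_{\beta\to\infty}\ \frac1\beta\,\liminf_{M\to\infty}\ \log\Lambda(\beta/M,M)\geq e(\lambda).
\]
\end{proposition}
\begin{proof}
We construct a suitable joint eigenvalue in four steps.

\smallskip\noindent
\textbf{Step} 1: a density.
Put $f(s)=\pi^{-1}e^s\sin\gamma$, and let $\Omega$ denote the bounded set on which $\eta>0$.
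Since $K>0$ and $\int K<1$, the equation $\rho=1_\Omega\,(f+K*\rho)$ has a bounded solution $\rho\geq0$.
On $\Omega$ we have $h=\eta-K*\eta$.
Since $K$ is even,
\begin{equation}\label{eq:dual}
\int h\rho=\int\eta\,(\rho-K*\rho)=\int\eta f=e(\lambda)-e_0(\lambda).
\end{equation}

\smallskip\noindent
\textbf{Step} 2: approximate roots.
Fix $0<\alpha<1$ and let $\beta$ be large.
Let $m$ denote the largest multiple of $N$ that is at most $\alpha\beta\int\rho$; it may be zero.
Choose $s_1^0<\cdots<s_m^0$ in the closure of $\Omega$ such that $\alpha\beta\int_{-\infty}^{s_j^0}\rho=j$.
Define
\[
\Theta(s)=\int_{-\infty}^sK=\frac1\pi\arg(1-e^s/\om),\qquad\qquad Z(s)=\beta f(s)+\sum_{k=1}^m\Theta(s-s_k^0).
\]
Since $K$ has bounded variation, $Z'=\beta f+\alpha\beta K*\rho+O(1)$.
So for large $\beta$ we have $Z'\geq\alpha\beta\rho$ on the convex hull of $\Omega$.
Hence $Z(s^0_{j+1})-Z(s^0_j)\geq1$, and the numbers $I_j=\lfloor Z(s_j^0)\rfloor+\frac12$ are distinct.

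\smallskip\noindent
\textbf{Step} 3: exact roots.
For large $M$ and small real $\chi$, consider the equations
\begin{equation}\label{eq:bethe}
\chi+\frac M\pi\arg\Big(1+\frac{q\beta e^{s_j}}M\Big)+\sum_{k=1}^m\Theta(s_j-s_k)=I_j\qquad(1\leq j\leq m).
\end{equation}
As $M\to\infty$, the second term tends to $\beta f(s_j)$ locally uniformly.
Choose a constant $C$, independent of $\beta$, such that $\beta|f(s^0_j\pm C/\beta)-f(s^0_j)|\geq2$ for all $j$.
Consider the cube $|s_j-s_j^0|\leq C/\beta$ $(1\leq j\leq m)$.
On the face $s_j=s_j^0+C/\beta$ we have $s_j-s_k\geq s_j^0-s_k^0$ for all $k$.
Since $\Theta$ is increasing, the left-hand side of equation $j$ exceeds $I_j$ on this face.
Similarly, it is less than $I_j$ on the opposite face.
By the Poincar\'e--Miranda theorem, \eqref{eq:bethe} has a solution in the cube.
The $s_j$ are distinct because the $I_j$ are distinct.

\smallskip\noindent
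\textbf{Step} 4: the eigenvalue.
Take $u=-\beta/M$ and $\kappa=e^{2\pi\mathrm{i}\chi}$, so that $\varphi(x)=(1+\beta x/M)^M$.
Put $y_j=e^{s_j}$ and
\[
R(x)=\prod_{j=1}^m(1-x/y_j),\qquad\qquad
F(x)=\sum_{k=0}^{N-1}\frac{\kappa^k\varphi(\om^kx)}{R(q^{2k-1}x)\,R(q^{2k+1}x)} .
\]
Multiply \eqref{eq:bethe} by $2\pi\mathrm{i}$ and exponentiate to get
\[
\frac{\varphi(y_j/q)}{R(y_j/\om)}+\kappa\,\frac{\varphi(qy_j)}{R(\om y_j)}=0 .
\]
So the simple poles shared by the terms $k$ and $k+1$ of $F$ cancel.
Therefore $P(x)=R(x/q)F(x)$ is a polynomial of degree at most $M-m$.
Together with $Q(x)=R(qx)$ it satisfies \eqref{eq:wr}, since $F(x)-\kappa F(\om x)$ telescopes.
By Lemma \ref{lem:conv}, $P(x)Q(y)$ is a joint eigenvalue for small $\chi\neq0$.
Let $\chi\to0$ along a sequence for which the $s_j$ converge.
We obtain a joint eigenvalue of the same form with $\kappa=1$.
For this eigenvalue, \eqref{eq:Lam} reads
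\[
\log\Lambda_\theta=\int\log|F(\ep)|\,d\nu+\sum_{j=1}^m\log(\lambda/y_j^2).
\]

Since the $y_j$ are positive, $|R(q^i\ep)|\geq|R(q\ep)|$ for odd $i$ and $\ep>0$.
Also $|\varphi(\om^k\ep)|/\varphi(\ep)$ tends to $e^{-\beta\ep(1-\cos2k\gamma)}$ as $M\to\infty$.
The support of $\nu$ is a compact subset of $(0,\infty)$, because $\lambda\neq1$.
So for large $\beta$ and then large $M$, the term $k=0$ dominates on this support, and $|F(\ep)|\geq\frac12\varphi(\ep)|R(q\ep)|^{-2}$.
Thus
\[
\log\Lambda_\theta\geq\int\log\varphi(\ep)\,d\nu+\sum_{j=1}^mh(s_j)-\log2 .
\]
The integral tends to $\beta e_0(\lambda)$ as $M\to\infty$.
The sum is $\alpha\beta\int h\rho+o(\beta)$, uniformly on the cube.
Use \eqref{eq:dual} and let $\alpha\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both $E_L$ and $e(\lambda)$ are continuous in $\lambda$, so we may assume that $\lambda\neq1$.
Let $T_r$ refer to the product of $L$ Baxter matrices.

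We first prove the inequality on the left.
By Lemma \ref{lem:pos} and \eqref{eq:rowcol},
\[
\Lambda(\beta/M,M)^L\leq\tr_US(-\beta/M)^L=\tr T_0(-\beta/M)^M .
\]
As $M\to\infty$, the right-hand side tends to $\tr e^{-\beta H}$ by Example \ref{ex:bax}.
This trace is at most $N^Le^{-\beta E_L}$.
Let $\beta\to\infty$ and apply Proposition \ref{prop:lower} to get $Le(\lambda)\leq-E_L$.

Next we prove the inequality on the right.
Fix $\tau>0$.
By Lemma \ref{lem:pos} and \eqref{eq:rowcol},
\[
\tr_{U^0}S(-\tau)\leq\tr_US(-\tau)=\tr(1+\tau X+\tau\lambda)^M\leq N(1+\tau+\tau\lambda)^M .
\]
Therefore
\[
0\leq\sum_{r\in\Z_N}\tr T_r(-\tau)^M=N\tr_{U^0}S(-\tau)^L\leq N^2(1+\tau+\tau\lambda)^M\Lambda(\tau,M)^{L-1}
\]
for all $M$.
For finitely many complex numbers $t_i$, we have $\limsup_M|\sum_it_i^M|^{1/M}=\max_i|t_i|$.
So by Proposition \ref{prop:upper}, each joint eigenvalue $t(u)$ of $T_0(u)$ satisfies
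\[
\log|t(-\tau)|\leq\log(1+\tau+\tau\lambda)+(L-1)\int\log|1+q\tau\ep|\,d\sigma .
\]
For each eigenvalue $E$ of $H$, there is a joint eigenvalue with $t(u)=1+uE+O(u^2)$.
Divide by $\tau$ and let $\tau\to0$.
Dominated convergence applies, since $0\leq\log|1+q\tau\ep|\leq\tau\ep$.
We get
\[
-\operatorname{Re}E\leq1+\lambda+(L-1)\cos\gamma\int\ep\,d\sigma .
\]
Now apply Proposition \ref{prop:sigma}(iii).
\end{proof}

\section{The proof of Theorem \ref{thm:phase}}\label{sec:pf2}
In this section, we decide when $h$ takes a positive value.
In the two lemmas we assume that $0<\lambda\leq1$, and we write $r=\lambda^{N/2}$.
Then $\ep=|1+re^{\mathrm{i}k}|^{2/N}$ and $\int\log\ep\,d\nu=0$.

\begin{lemma}\label{lem:mono}
If $r\leq\sin\gamma$, then $\lambda\,\partial_\lambda h(s)\geq1-2\gamma/(\pi\sin\gamma)>0$ for all $s$.
\end{lemma}
\begin{proof}
Put $\psi(k)=\arg(1+re^{\mathrm{i}k})$.
By the Cauchy--Riemann equations, $\lambda\,\partial_\lambda\log\ep=\psi'(k)$.
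We have $\int_0^\pi\psi'=0$ and $\int_0^\pi|\psi'|=2\arcsin r\leq2\gamma$.
So by \eqref{A:der},
\[
\Big|\lambda\,\partial_\lambda\int\log|e^s-q\ep|^2\,d\nu\Big|\leq\frac{2\gamma}{\pi\sin\gamma}.
\]
The right-hand side is less than $1$, since $\gamma<\pi/2$.
\end{proof}

\begin{lemma}\label{lem:posh}
If $r\geq\sin\gamma$, then $h(s)>0$ for some $s$.
\end{lemma}
\begin{proof}
First assume that $N\geq4$, and take $e^s=\cos\gamma$.
By Jensen's inequality, $\int\ep\,d\nu\geq1$.
The mean of $|1+re^{\mathrm{i}k}|$ is at most $4/\pi$, so $\int\ep^2\,d\nu\leq4/\pi$.
Using Jensen's inequality again, we get $h(s)\geq\log\lambda-\log(4/\pi-\cos^2\gamma)$.
For $N=4$ we have $\lambda\geq2^{-1/4}>0.84$ and $4/\pi-\cos^2\gamma<0.78$.
For $N\geq5$ we have $\lambda\geq(2/N)^{2/N}\geq e^{-1/e}>0.69$ and $4/\pi-\cos^2\gamma<0.62$.

Now assume that $N=3$, and take $y=e^s=\sqrt\lambda/3$.
Then $|y-q\ep|^2=(y^3+\ep^3)/(y+\ep)$.
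The function $\log(y+\ep)$ is convex in $\log\ep$, so
\[
\int\log(y+\ep)\,d\nu\geq\log(y+1)\geq\tfrac12\log\lambda+\log\tfrac43 .
\]
By \eqref{A:pot} we have $\int\log(y^3+\ep^3)\,d\nu=\frac32\log\lambda+g$, where
\[
\cosh g=\tfrac1{54}+\tfrac12(r+r^{-1})<1.03<\tfrac{25}{24}=\cosh\log\tfrac43 .
\]
Therefore $h(s)\geq\log\frac43-g>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phase}]
For $\lambda\leq1$, the bound $|e^s-q\ep|\geq\ep\sin\gamma$ gives $\sup h\leq\log(\lambda/\sin^2\gamma)$.
The function $\sup h$ of $\lambda$ is continuous, by the proof of Lemma \ref{lem:eta}.
It is strictly increasing for $r\leq\sin\gamma$ by Lemma \ref{lem:mono}.
It is positive for $\sin\gamma\leq r\leq1$ by Lemma \ref{lem:posh}.
This gives the existence and uniqueness of $\lambda_c$, along with (i).

\smallskip\noindent
(ii): Replacing $\lambda$ by $\lambda^{-1}$ divides $\ep$ by $\lambda$.
It therefore replaces $h(s)$ and $\eta(s)$ by $h(s+\log\lambda)$ and $\eta(s+\log\lambda)$.

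\smallskip\noindent
(iii): If $h\leq0$, then $\eta=0$ solves \eqref{eq:eta}.
In any case $\eta\geq\max\{0,h\}$.
So $e(\lambda)>e_0(\lambda)$ if and only if $\sup h>0$.
For $\lambda\leq1$ this means that $\lambda>\lambda_c$.
For $\lambda>1$ use (ii).

\smallskip\noindent
(iv): For $\lambda=\lambda_c$ the function $h$ has negative limits at $\pm\infty$, so it attains its maximum $0$ at some $s_c$.
By Lemma \ref{lem:mono}, there exist $C_1,C_2>0$ such that
\[
\eta(s)\geq h(s)\geq C_1(\lambda-\lambda_c)-C_2(s-s_c)^2
\]
for $s$ near $s_c$ and $\lambda$ slightly larger than $\lambda_c$.
Integrate this in \eqref{eq:e} to get the stated bound.
The last assertion follows from (ii) and (iii), since $e_0$ is analytic for $\lambda\neq1$.
\end{proof}

\section{Appendix}
Here we collect the elementary formulas used above.
The Fourier transform of $K$ is the classical integral
\begin{equation}\label{A:K}
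\hat K(t)=\frac{\sinh((\pi-2\gamma)t)}{\sinh(\pi t)},\qquad\text{so that}\qquad
1-\hat K(t)=\frac{2\sinh(\gamma t)\cosh((\pi-\gamma)t)}{\sinh(\pi t)} .
\end{equation}
For the measures $k_\phi$ of Section \ref{sec:sigma}, the addition formula and a geometric sum give
\begin{equation}\label{A:sum}
\hat k_0+\hat k_{2\gamma}=1-\hat K,\qquad\qquad\sum_{j=0}^{N-1}\hat k_{2j\gamma}=1 .
\end{equation}
For $-1<\operatorname{Re}p<0$ we have
\[
\int_\R e^{ps}\log(1+e^{Ns})\,ds=\frac{\pi}{p\sin(\gamma p)},\qquad
\int_\R e^{ps}\log|1-qe^s|^2\,ds=\frac{2\pi\cos((\pi-\gamma)p)}{p\sin(\pi p)} .
\]
Compare these with \eqref{A:K}, and translate $s$ by $\log\ep$.
For $g_\ep(s)=\log(e^{Ns}+\ep^N)$ we find that
\begin{equation}\label{A:id}
(g_\ep-K*g_\ep)(s)=\log|e^s-q\ep|^2 .
\end{equation}
We also have
\begin{equation}\label{A:int}
\int_\R e^s\log(1+\ep^Ne^{-Ns})\,ds=\frac{\pi\ep}{\sin\gamma}.
\end{equation}
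Writing $x=\log\ep-s$, we have
\begin{equation}\label{A:der}
\Big|\ep\,\partial_\ep\log|e^s-q\ep|^2-1\Big|=\frac{|\sinh x|}{\cosh x-\cos\gamma}\leq\frac1{\sin\gamma}.
\end{equation}
For $\zeta\in\C$, write $\zeta=1+\lambda^N+\lambda^{N/2}(w+w^{-1})$ with $|w|\geq1$.
By Jensen's formula,
\begin{equation}\label{A:pot}
\int\log|\zeta-\ep^N|\,d\nu=\tfrac N2\log\lambda+\log|w|\geq\tfrac N2\log\lambda .
\end{equation}
In particular this integral is continuous in $\zeta$, and $\int\log\ep\,d\nu=\log\max\{1,\lambda\}$.
By the same computation, for small $\zeta$ the number $t=\exp\int\log(1-\zeta\ep^N)\,d\nu$ satisfies
\begin{equation}\label{A:root}
t^2-\big(1-(1+\lambda^N)\zeta\big)t+\lambda^N\zeta^2=0 .
\end{equation}

\end{document}
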